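\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,bm}
\newcommand{\gd}{\dot\gamma}
\newcommand{\Gd}{\dot{\bm\gamma}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Relations for the Viscosity and Temperature\\
of Dense Sheared Granular Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact two-time sum rule is derived for the viscosity of frictionless
spheres, soft or hard, in steady shear. It holds at any density and
inelasticity, and involves neither a closure nor an initial distribution.
One of its terms has a definite sign. This yields a nonequilibrium equation
of state with an explicit error bound, a limit on the lifetime of cages, and
a lower bound on the granular temperature. If the stress ratio stays
positive and the load does not concentrate on exceptionally mobile grains,
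the temperature must diverge at jamming at least as the square root of the
viscosity. The bound excludes the asymptotic laws of earlier microscopic
theories, and published simulations attain its exponent. The stress ratio
and the jamming density are not determined.
\end{abstract}

\section{Introduction}

A basic question of granular rheology is how the viscosity $\eta$ and the
granular temperature $T$ behave as the volume fraction $\varphi$ approaches
the jamming density $\varphi_J$. Kinetic theory is successful at moderate
densities \cite{GD}. In its dense limit, however, $\eta$ diverges while $T$
stays finite, and the dissipation is overestimated because the velocities of
colliding grains become correlated \cite{MN}. Extended kinetic theories
correct this with a phenomenological correlation length \cite{JB}.

Suzuki and Hayakawa approached the problem through the mode-coupling theory
(MCT) \cite{SH13}. Their theory accounts for the loss of two-step relaxation,
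and it matches the simulated viscosity for $0.50<\varphi<0.60$ once the
density is shifted by $0.11$. Above $0.60$ it misses the divergence of $\eta$
and gives a decreasing $T$. Its results also depend on the initial
distribution. Later, an approximate steady-state distribution gave
$\eta\propto(\varphi_J-\varphi)^{-5/2}$ and
$T\propto(\varphi_J-\varphi)^{-1}$ \cite{SH15}, and the granular
integration-through-transients scheme gave flow curves and stress ratios
\cite{Kranz,Coquand}. All of these theories rest on uncontrolled closures.

Simulations, on the other hand, point to a simple law. At shear rate $\gd$,
the ratio $T/\gd^2$ grows as $1/I$ when the inertial number $I$ tends to zero
\cite{MiDi,daCruz,PR}. The corresponding law for relative velocities has been
obtained by a scaling argument \cite{DDLW}. To our knowledge, no part of it
has been proved from the equations of motion.

In this article we prove that the steady states of the model of
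Ref.~\cite{SH13}, and those of hard spheres, obey
\begin{equation}
\frac{T}{m\gd^2d^2}\;\ge\;\chi\,\frac{\mu}{\sqrt{54K}\;I}.
\label{eq:intro}
\end{equation}
Here $m$ and $d$ are the mass and diameter of a grain, and $\mu$ is the
stress ratio. The explicit factor $\chi$ tends to 1 as $I\to0$ at fixed $\mu$
and $K$. The number $K$ measures the correlation between loads and
displacements, and it equals 1 when they are uncorrelated. The precise
conditions are given with Eq.~(\ref{eq:main}). The inequality is one half of
a two-sided relation, Eq.~(\ref{eq:eos}). It shows that the temperature is
tied to the viscosity in the very regime where MCT fails.

The paper proceeds as follows. After defining the model, we derive the sum
rule and turn it into an equation of state. We then draw its consequences for
time correlations, the viscosity and the temperature. Lastly we compare with
earlier theories and say what remains unproved.

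\section{Microscopic setup}

\subsection{Equations of Motion}

We consider $N$ smooth spheres in a volume $V$, with $n=N/V$ and mass density
$\rho=mn$. The positions $\bm r_i$ and peculiar velocities $\bm u_i$ obey the
Sllod equations with Lees--Edwards boundary conditions \cite{EM},
\begin{equation}
\dot{\bm r}_i=\bm u_i+\Gd\cdot\bm r_i,\qquad
m\dot{\bm u}_i=\bm F_i-m\,\Gd\cdot\bm u_i .
\label{eq:sllod}
\end{equation}
The only nonzero component of the tensor $\Gd$ is $\gd_{xy}=\gd>0$, so that
$\Gd\cdot\Gd=0$.

Positions are followed continuously and are not folded back into the box,
whose sides exceed $2d$. A label $\alpha$ denotes a pair formed by a sphere
$i$ and one periodic image of a sphere $j$, each pair being counted once. Its
separation is $\bm r_\alpha=\bm r_i-\bm r_j+(1+t\Gd)\cdot\bm L_\alpha$, where
$\bm L_\alpha$ is a fixed lattice vector. The pair exerts the force
$f_\alpha\hat{\bm r}_\alpha$ on $i$ and the opposite force on $j$. We treat
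two kinds of contact.

{\it Soft spheres--} The force is
\begin{equation}
f_\alpha=-U'(r_\alpha)-t_v\frac{d}{dt}U'(r_\alpha),
\label{eq:soft}
\end{equation}
where $t_v\ge0$, and $U$ is convex, vanishes for $r\ge d$, and has a
Lipschitz derivative. The model of Ref.~\cite{SH13}, with spring constant
$\kappa$ and viscous constant $\zeta$, has $U=\kappa(d-r)^2/2$ for $r<d$ and
$t_v=\zeta/\kappa$.

{\it Hard spheres--} Here $r_\alpha\ge d$, and $f_\alpha\,dt$ is a
non-negative measure supported on the times at which $r_\alpha=d$. This covers
collisions with any restitution coefficient as well as lasting contacts. We
set $t_v=0$.

\subsection{Steady-State Condition}

A steady state is any distribution of trajectories that is invariant under
time shifts, the offset of the periodic images being part of the state. We
write $\av{\cdots}$ for its average. For one-particle quantities this includes
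an average over $i$, and for impulsive forces it is the mean per unit time.
We use only the fact that an observable which does not depend on the choice
of images has a constant mean. We assume that the centres of two spheres never
coincide, and that the averages below converge absolutely and grow at most
polynomially with the time lag.

The temperature and the viscosity are
\begin{equation}
T=\frac m3\av{|\bm u|^2},\qquad
-\eta\gd=\rho\av{u_xu_y}
+\frac1V\Big\langle\sum_\alpha f_\alpha r_\alpha
\hat r_{\alpha x}\hat r_{\alpha y}\Big\rangle .
\label{eq:eta}
\end{equation}
We measure the load on a contact by $k_\alpha$, and the pressure by $\Pi$:
\begin{equation}
k_\alpha=\frac{\max(f_\alpha,0)}{r_\alpha},\qquad
\Pi=\frac{d^2}{3V}\Big\langle\sum_\alpha k_\alpha\Big\rangle .
\label{eq:Pi}
\end{equation}
For hard spheres $\Pi$ is exactly the collisional pressure. For soft spheres
it differs from the contact pressure only through the overlaps and the
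tensile part of the viscous force. We take $T>0$ and $\Pi>0$, and define
\begin{equation}
\mu=\frac{\eta\gd}{\Pi},\quad
I=\gd d\sqrt{\frac{\rho}{\Pi}},\quad
Z=\frac{\Pi}{nT},\quad
T^*=\frac{T}{m\gd^2d^2},\quad
\eta^*=\frac{\eta}{\rho\gd d^2}.
\end{equation}
These satisfy the identities
\begin{equation}
ZT^*I^2=1,\qquad \eta^*=\mu/I^2=\mu ZT^* .
\label{eq:ident}
\end{equation}

\section{Sheared granular sum rule}

The usual energy balance follows from multiplying the equation of motion by
the velocity. We multiply it instead by the displacement that a grain
\emph{will} make during a lag $s\ge0$. The advantage is that spheres which
touch now cannot be closer later. The first subsection makes this precise,
also for soft spheres.

\subsection{Exact Equations}

{\it Sum rule--} The non-affine displacement
\begin{equation}
\bm\xi_i(t,s)=\bm r_i(t+s)-(1+s\Gd)\cdot\bm r_i(t)
\end{equation}
is the same for all images of a sphere. Since $\Gd\cdot\Gd=0$,
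Eq.~(\ref{eq:sllod}) gives
\begin{align}
\partial_s\bm\xi&=\bm u(t+s)+\Gd\cdot\bm\xi,\label{eq:ds}\\
\partial_t\bm\xi&=\bm u(t+s)-(1+s\Gd)\cdot\bm u(t)+\Gd\cdot\bm\xi .
\label{eq:dt}
\end{align}
Quantities without an argument are taken at time $t$. The change of a pair
separation is
\begin{equation}
\bm\Delta_\alpha=\bm r_\alpha(t+s)-\bm r_\alpha(t)
=\bm\xi_\alpha+s\,\Gd\cdot\bm r_\alpha,\qquad
\bm\xi_\alpha=\bm\xi_i-\bm\xi_j .
\label{eq:Delta}
\end{equation}

The time derivative of $\sum_i m\bm u_i\cdot\bm\xi_i$ has zero mean. The
product rule applies also to impulsive forces, because $\bm\xi$ is
absolutely continuous. Equations~(\ref{eq:sllod}) and (\ref{eq:dt}) then give
\begin{equation}
\frac1V\Big\langle\sum_i\bm F_i\cdot\bm\xi_i\Big\rangle
=\rho\,Q(s)+s\gd\rho\av{u_xu_y},
\label{eq:virial}
\end{equation}
where
\begin{equation}
Q(s)=C(0)-C(s)+\gd\av{u_y\xi_x-u_x\xi_y},\qquad
C(s)=\av{\bm u(t)\cdot\bm u(t+s)} .
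\end{equation}
On the left of Eq.~(\ref{eq:virial}) we use
$\sum_i\bm F_i\cdot\bm\xi_i=\sum_\alpha f_\alpha\hat{\bm r}_\alpha\cdot\bm\xi_\alpha$
and eliminate $\bm\xi_\alpha$ by Eq.~(\ref{eq:Delta}). The terms proportional
to $s\gd$ combine into the shear stress of Eq.~(\ref{eq:eta}). With the
definitions
\begin{equation}
W(s)=\frac1{2V}\Big\langle\sum_\alpha k_\alpha|\bm\Delta_\alpha|^2\Big\rangle,
\qquad
G(s)=\frac1V\Big\langle\sum_\alpha
f_\alpha\hat{\bm r}_\alpha\cdot\bm\Delta_\alpha\Big\rangle+W(s),
\end{equation}
we arrive at the sum rule
\begin{equation}
\eta\gd^2s+G(s)=\rho\,Q(s)+W(s),\qquad s\ge0 .
\label{eq:sum}
\end{equation}
It expresses the viscosity through correlations of the steady state itself.
The energy balance used in Ref.~\cite{SH13} is its first order in $s$.

{\it Sign of $G$--} Consider one pair, and let $r'$ be its distance at time
$t+s$. From $\hat{\bm r}\cdot(\bm r+\bm\Delta)\le r'\le(r^2+r'^2)/(2r)$ we have
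\[
0\le r'-r-\hat{\bm r}\cdot\bm\Delta\le|\bm\Delta|^2/(2r).
\]
We use the upper bound when $f>0$ and the lower bound when $f<0$. In both
cases $f\hat{\bm r}\cdot\bm\Delta+k|\bm\Delta|^2/2\ge f(r'-r)$, so that
\begin{equation}
G(s)\ge\frac1V\Big\langle\sum_\alpha f_\alpha(r'_\alpha-r_\alpha)\Big\rangle .
\label{eq:Glow}
\end{equation}
For hard spheres, $r'\ge d=r$ whenever a force acts. Hence $G(s)\ge0$ for
every $s$.

For soft spheres, put
$E(s)=-V^{-1}\langle\sum_\alpha U'(r_\alpha)(r'_\alpha-r_\alpha)\rangle$.
Convexity gives $-U'(r)(r'-r)\ge U(r)-U(r')$ for every pair, in contact or
not. The mean potential energy is the same at $t$ and $t+s$, so $E(s)\ge0$.
Next, both $\sum_\alpha U'(r_\alpha)(r'_\alpha-r_\alpha)$ and
$\sum_\alpha U(r_\alpha)$ have time derivatives of zero mean. Therefore
\[
-\frac1V\Big\langle\sum_\alpha\frac{dU'(r_\alpha)}{dt}
(r'_\alpha-r_\alpha)\Big\rangle
=\frac1V\Big\langle\sum_\alpha U'(r_\alpha)\,\dot r'_\alpha\Big\rangle
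=-\frac{dE}{ds}.
\]
By Eq.~(\ref{eq:soft}), the right side of Eq.~(\ref{eq:Glow}) is thus
$E-t_v\,dE/ds$.

We now average over the lag with a rate $\omega>0$, and write
\begin{equation}
\overline X=\int_0^\infty ds\,\omega\exp(-\omega s)X(s),\qquad
\epsilon=\gd/\omega .
\end{equation}
Note that $\overline s=1/\omega$ and $\overline{s^2}=2/\omega^2$, and that
$\overline{\partial_sX}=\omega\overline X$ if $X(0)=0$. The last relation
gives $\overline G\ge(1-\omega t_v)\overline E$. For both kinds of contact we
conclude that
\begin{equation}
h\equiv\frac{d\,\overline G}{3\Pi}\ge0\qquad\mbox{if }\omega t_v\le1 .
\label{eq:h}
\end{equation}
For hard spheres, $h$ is the impulse-weighted mean of $(r'^2-d^2)/(2d)$. It
is essentially the gap that a loaded contact has opened after a time
$1/\omega$.

Averaging Eq.~(\ref{eq:sum}) over the lag and dividing by $3nT=\rho C(0)$, we
obtain
\begin{equation}
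Z\left(\frac hd+\frac{\mu\epsilon}3\right)
=\frac{\overline Q}{C(0)}+\frac{\overline W}{3nT}.
\label{eq:sum2}
\end{equation}

\subsection{Nonequilibrium Equation of State}

We next show that $\omega$ can be chosen so that the unknown velocity
autocorrelation function cancels from the right side of
Eq.~(\ref{eq:sum2}).

\subsubsection{Explicit Estimates}

{\it Kinetic term--} Let $\bm a(t)=\overline{\bm u(t+s)}$ and
$\bm b=\bm u-\bm a$. Then $\dot{\bm a}=-\omega\bm b$, and stationarity of
$a_\nu^2$ gives $\av{a_\nu b_\nu}=0$ for each component $\nu$. With
$A=\av{|\bm a|^2}/C(0)$ it follows that
\[
\overline C=\av{\bm u\cdot\bm a}=A\,C(0),\qquad
\av{|\bm b|^2}=(1-A)\,C(0),\qquad 0\le A\le1 .
\]
The lag average of Eq.~(\ref{eq:ds}) gives
$\overline{\bm\xi}=(\bm a+\Gd\cdot\bm a/\omega)/\omega$. Hence
\[
\gd\av{u_y\overline\xi_x-u_x\overline\xi_y}
=\epsilon\av{b_ya_x-b_xa_y}+\epsilon^2\av{a_y^2}.
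\]
The Cauchy--Schwarz inequality and $\sqrt{A(1-A)}\le1/2$ yield
\begin{equation}
\overline Q/C(0)=1-A+q,\qquad |q|\le\epsilon/2+\epsilon^2 .
\label{eq:Qbar}
\end{equation}

{\it Displacements--} Write $\|\bm X\|^2=\overline{\av{|\bm X|^2}}$ and
$\bm w(t,s)=\int_0^sds'\,\bm u(t+s')$. Stationarity of $|\bm w|^2$ gives
$\av{\bm w\cdot\bm u(t+s)}=\av{\bm w\cdot\bm u(t)}$, so that
$\partial_s\av{|\bm w|^2}=2\av{\bm w\cdot\bm u(t)}$. Since
$\overline{\bm w}=\bm a/\omega$, the lag average of this equation is
\begin{equation}
\|\bm w\|^2=2A\,C(0)/\omega^2 .
\label{eq:w}
\end{equation}
If $\bm X$ vanishes at $s=0$, then
$\omega\overline{|\bm X|^2}=2\overline{\bm X\cdot\partial_s\bm X}$, which
implies Hardy's inequality
$\overline{|\bm X|^2}\le4\overline{|\partial_s\bm X|^2}/\omega^2$. The solution
of Eq.~(\ref{eq:ds}) is $\bm\xi=\bm w+\Gd\cdot\int_0^sds'\,\bm w$. On each
trajectory, therefore,
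\begin{equation}
\overline{|\bm\xi-\bm w|^2}\le4\epsilon^2\,\overline{|\bm w|^2},\qquad
\overline{|\bm w|^2}\le\frac4{\omega^2}\,\overline{|\bm u(t+s)|^2}.
\label{eq:hardy}
\end{equation}

{\it Contact term--} Let $W_0$ denote $W$ with $\bm\Delta_\alpha$ replaced by
$\bm\xi_\alpha$. On a loaded contact,
$|\bm\Delta_\alpha-\bm\xi_\alpha|\le s\gd d$. The triangle inequality with the
weights $k_\alpha$, together with Eq.~(\ref{eq:Pi}), gives
\begin{equation}
\left|\,\overline W^{1/2}-\overline W_0^{1/2}\right|\le\epsilon\sqrt{3\Pi}.
\label{eq:W0}
\end{equation}
We define the correlation factor
\begin{equation}
\mathcal K(\omega)=
\frac{\overline{\av{\sum_\alpha k_\alpha|\bm\xi_i-\bm\xi_j|^2}}}
{2\av{\sum_\alpha k_\alpha}\|\bm\xi\|^2},
\qquad\mbox{so that}\qquad
\overline W_0=\frac{3\mathcal K\Pi}{d^2}\|\bm\xi\|^2 .
\label{eq:K}
\end{equation}
It equals 1 if the displacements of touching grains are uncorrelated with
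each other and with the load. Coherent motion of neighbours lowers it. It can
exceed 2 only if the load falls preferentially on the more mobile grains.

\subsubsection{Determination of the Temperature}

Take a number $K>0$, and set
\begin{equation}
\omega=\frac1d\sqrt{\frac{6K\Pi}{\rho}},\qquad
\mbox{that is,}\qquad\epsilon=\frac I{\sqrt{6K}}.
\label{eq:omega}
\end{equation}
We assume $\omega t_v\le1$. This is no restriction for hard spheres. For the
model of Ref.~\cite{SH13} it reads
$6K(\zeta^2/m\kappa)(\Pi/n\kappa d^2)\le1$, which holds whenever the pressure
is small on the scale of the stiffness.

Suppose first that $\mathcal K(\omega)=K$. Such a $K$ exists, by the
intermediate value theorem, if $\mathcal K$ is continuous and lies between
two positive constants. Equation~(\ref{eq:K}) then reads
$\overline W_0=\rho\omega^2\|\bm\xi\|^2/2$. By Eqs.~(\ref{eq:w}) and
(\ref{eq:hardy}), $(\overline W_0/3nT)^{1/2}$ differs from $\sqrt A$ by at most
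$2\epsilon$. Adding Eq.~(\ref{eq:W0}), we find
\begin{equation}
\left|(\overline W/3nT)^{1/2}-\sqrt A\right|\le\delta,\qquad
\delta=2\epsilon+\epsilon\sqrt Z .
\label{eq:Wbar}
\end{equation}
Thus $\overline W/3nT$ differs from $A$ by at most $2\delta+\delta^2$. When
this and Eq.~(\ref{eq:Qbar}) are inserted into Eq.~(\ref{eq:sum2}), $A$
cancels. The remainder is at most
$2\delta+\delta^2+\epsilon/2+\epsilon^2\le(1+\delta+\epsilon)^2-1$. We have
proved the equation of state
\begin{equation}
\boxed{\;\left|\,Z\left(\frac hd+\frac{\mu I}{\sqrt{54K}}\right)-1\right|
\le(1+\beta)^2-1,\qquad h\ge0,\;}
\label{eq:eos}
\end{equation}
where $\beta=3\epsilon+\epsilon\sqrt Z=(3I+1/\sqrt{T^*})/\sqrt{6K}$.

Suppose now only that $\mathcal K(\omega)\le K$. The upper bound on
$\overline W$ in Eq.~(\ref{eq:Wbar}) survives, and with it the upper bound in
Eq.~(\ref{eq:eos}). Dropping $h\ge0$ gives
$\sqrt{Z\mu\epsilon/3}\le1+3\epsilon+\epsilon\sqrt Z$. For $\mu>3\epsilon$
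this is equivalent to $1/Z\ge\chi\mu\epsilon/3$, with $\chi$ as below. By
Eq.~(\ref{eq:ident}),
\begin{equation}
\boxed{\;T^*\ge\chi\,\frac{\mu}{\sqrt{54K}\;I},\qquad
\chi=\left(\frac{1-\sqrt{3\epsilon/\mu}}{1+3\epsilon}\right)^2.\;}
\label{eq:main}
\end{equation}
This is Eq.~(\ref{eq:intro}). It holds for any $N$ and in any steady state for
which $\mathcal K(\omega)\le K$, $\omega t_v\le1$ and $\mu>3\epsilon$.

Equation~(\ref{eq:main}) also controls the error in Eq.~(\ref{eq:eos}). It
gives $\epsilon\sqrt Z\le\sqrt{3\epsilon/(\chi\mu)}$, so that
$\beta=O(\sqrt I)$ at fixed $\mu$ and $K$. Toward jamming, therefore,
\begin{equation}
\frac{nT}{\Pi}=\left(\frac hd+\frac{\mu I}{\sqrt{54K}}\right)
\left[1+O(\sqrt I)\right].
\label{eq:eos2}
\end{equation}
The first term is the free-volume law, by which the temperature is a contact
force times a gap. The second is the agitation that shear must produce even
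if no loaded contact opens.

The result has a mechanical reading. A compressed contact has the negative
transverse stiffness $-k_\alpha$, and $\omega$ is the growth rate of the
resulting buckling. Equation~(\ref{eq:main}) is the same as
$\eta\gd^2\le3nT\omega/\chi$. However often the grains collide, the kinetic
energy is dissipated no faster than buckling can supply it. The constant is
the one for a mode that grows as $\exp(\omega t)$ and is then stopped dead,
since such a mode loses the energy $\omega\int dt\,mu^2$.

\subsubsection{Control of the Correlation Factor}

The condition on $\mathcal K$ can be replaced by one-particle statistics. Use
Eq.~(\ref{eq:omega}) with $K=1$, assume $\omega t_v\le1$, and make no
assumption on $\mathcal K$. Let $k_i=\sum_{\alpha\ni i}k_\alpha$ be the load
on grain $i$, and let $\ell_i(t)=\overline{k_i(t-s)}$ be its recent average.
Then $n\av\ell=6\Pi/d^2=\rho\omega^2$. Define
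\begin{equation}
H=\frac{\av{\ell\,|\bm u|^2}}{\av\ell\av{|\bm u|^2}} .
\end{equation}
We use $|\bm\xi_i-\bm\xi_j|^2\le2|\bm\xi_i|^2+2|\bm\xi_j|^2$, then both parts
of Eq.~(\ref{eq:hardy}), and finally a shift of time by $s$:
\[
\overline W_0\le n\av{k_i\overline{|\bm\xi_i|^2}}
\le\frac{4n(1+2\epsilon)^2}{\omega^2}\av{\ell\,|\bm u|^2}
=4H(1+2\epsilon)^2\,3nT .
\]
Equation~(\ref{eq:Qbar}) gives $\overline Q/C(0)\le(1+2\epsilon)^2$. Hence
Eqs.~(\ref{eq:sum2}) and (\ref{eq:W0}) imply
\[
\frac{Z\mu\epsilon}3\le(1+2\epsilon)^2
+\left[2\sqrt H(1+2\epsilon)+\epsilon\sqrt Z\right]^2
\le\left[(1+3\epsilon)\sqrt{1+4H}+\epsilon\sqrt Z\right]^2 .
\]
Solving as before, we obtain for $\mu>3\epsilon=3I/\sqrt6$
\begin{equation}
T^*\ge\chi\,\frac{\mu}{\sqrt{54}\,(1+4H)\,I}.
\label{eq:mainH}
\end{equation}
Moreover, H\"older's inequality applied to
$\ell\cdot(|\bm u|^4)^{1/p}\cdot(|\bm u|^2)^{1-2/p}$ gives, for any $p\ge2$,
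\begin{equation}
H\le L_p\,\mathcal F^{1/p},\qquad
L_p=\frac{\av{\ell^p}^{1/p}}{\av\ell},\qquad
\mathcal F=\frac{\av{|\bm u|^4}}{\av{|\bm u|^2}^2}.
\label{eq:holder}
\end{equation}

We call a family of steady states with $I\to0$ and $\omega t_v\le1$
\emph{regular} if it meets three conditions:
\begin{enumerate}
\item[(i)] $\mu$ tends to a positive finite limit;
\item[(ii)] each $L_p$ stays bounded, as it does when $\ell/\av\ell$ has a
uniform exponential tail;
\item[(iii)] the flatness $\mathcal F$ grows at most as some power of $1/I$.
\end{enumerate}
Condition (iii) allows strongly non-Gaussian velocities. Taking $p$ large in
Eq.~(\ref{eq:holder}) shows that $H$ grows more slowly than any power of
$1/I$. Every regular family therefore obeys
\begin{equation}
\liminf_{I\to0}\frac{\ln T^*}{\ln(1/I)}\ge1 .
\label{eq:liminf}
\end{equation}

\subsubsection{Consequences}

{\it Time correlation functions--} For hard spheres $G(s)\ge0$ at each lag,
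so Eq.~(\ref{eq:sum}) can be used directly. Let $\gamma=\gd s$, and let
$R^2(\gamma)=\langle\sum_\alpha f_\alpha|\bm\Delta_\alpha|^2\rangle/
\langle\sum_\alpha f_\alpha\rangle$ be the mean-square relative displacement
of loaded pairs. Then $W=3\Pi R^2/(2d^2)$. The solution of
Eq.~(\ref{eq:ds}) satisfies
$\av{|\bm\xi|^2}^{1/2}\le s(1+\gamma/2)\,C(0)^{1/2}$, so that
$Q\le(2+\gamma+\gamma^2/2)\,C(0)$. Consequently
\begin{equation}
\frac{R^2(\gamma)}{d^2}\ge\frac23\,\mu\gamma-\frac{4+2\gamma+\gamma^2}{Z}.
\label{eq:msd}
\end{equation}
No condition on $\mathcal K$ or $H$ is needed here. For $\gamma\le1$ and
$\mu>0$, a cage that keeps $R\le R_c$ cannot outlast the strain
$(3/2\mu)(R_c^2/d^2+7/Z)$. As $Z\to\infty$ the bound becomes
$R\ge d\sqrt{2\mu\gamma/3}$, which far exceeds the affine displacement at
small strain. This is an exact counterpart, for pair displacements, of the
suppression of the plateau found in Ref.~\cite{SH13}.

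{\it Shear viscosity--} Substituting $1/I=\sqrt{ZT^*}$ into
Eq.~(\ref{eq:main}) and using Eq.~(\ref{eq:ident}), we find
\begin{equation}
T^*\ge\frac{\chi^2\mu^2Z}{54K},\qquad
\eta^*\ge\frac{\chi^2\mu^3Z^2}{54K}.
\label{eq:Z}
\end{equation}
The viscosity grows at least as the square of the compressibility factor,
whereas kinetic theory makes it linear. Suppose that $Z$ grows at least as
$(\varphi_J-\varphi)^{-1}$, as it does for the contact value of the radial
distribution function adopted in Ref.~\cite{SH15}. If $\mu$ stays positive and
$K$ bounded as $I\to0$, then $\eta^*$ diverges at least as
$(\varphi_J-\varphi)^{-2}$, and $T^*$ at least as $(\varphi_J-\varphi)^{-1}$.
No shift of the density is involved.

{\it Temperature--} Substituting $1/I=\sqrt{\eta^*/\mu}$ instead gives
\begin{equation}
T^*\ge\chi\sqrt{\frac{\mu\,\eta^*}{54K}} .
\label{eq:Teta}
\end{equation}
Under the same conditions on $\mu$ and $K$, a temperature that decreases or
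saturates cannot accompany a diverging viscosity. If
$\eta^*\sim(\varphi_J-\varphi)^{-\lambda_\eta}$ and
$T^*\sim(\varphi_J-\varphi)^{-\lambda_T}$ along a regular family,
Eq.~(\ref{eq:liminf}) gives the exponent inequality
\begin{equation}
\lambda_T\ge\lambda_\eta/2 .
\label{eq:exp1}
\end{equation}

Table~\ref{tab} compares this with published exponents. The two microscopic
theories listed there violate it. Their laws cannot hold asymptotically along
a regular family, although they may describe a finite range of densities. The
scaling theory and the simulation give equality. For nearly rigid
frictionless beads, Peyneau and Roux \cite{PR} likewise found that $\mu$ tends
to about $0.10$ and that $T^*$ grows approximately as $1/I$. This is the
exponent of Eq.~(\ref{eq:main}).

\begin{table}[t]
\centering
\begin{tabular}{lccl}
\hline
 & $\lambda_\eta$ & $\lambda_T$ & Eq.~(\ref{eq:exp1})\\
\hline
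Kinetic theory \cite{GD} with $Z\propto(\varphi_J-\varphi)^{-1}$
 & 1 & 0 & violated\\
Approximate steady distribution \cite{SH15} & 5/2 & 1 & violated\\
Phenomenological scaling theory \cite{OH} & 4 & 2 & equality\\
Simulation with linear springs \cite{Hatano} & 2.6 & 1.3
 & equality within errors\\
\hline
\end{tabular}
\caption{Exponents below jamming. The last row is computed from the fitted
scaling exponents in Table I of Ref.~\cite{Hatano}, which concern a
bidisperse mixture and have uncertainties of about ten percent.}
\label{tab}
\end{table}

\section{Discussions}

\subsection{Problem of the Maxwellian Energy Balance}

The bound locates a defect of closures that fix $T$ through the Enskog
dissipation rate. That rate is used in Refs.~\cite{GD,Kranz,Coquand}, and it
is the local term in Ref.~\cite{SH13}.

Consider binary collisions of hard spheres with restitution coefficient
$e<1$. A collision at normal speed $g$ transfers the impulse $J=m(1+e)g/2$
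and dissipates the energy $(1-e)Jg/2$. The impulses sum to $3\Pi/d$ per unit
time and volume. If $g_*$ is the impulse-weighted mean of $g$, the energy
balance is exactly
\begin{equation}
\mu\,\gd d=\tfrac32(1-e)\,g_* .
\label{eq:g}
\end{equation}
Define the impact temperature $T_n=\pi mg_*^2/16$, which equals $T$ for
uncorrelated Maxwellian velocities. Inserting Eq.~(\ref{eq:g}) into the first
inequality of Eq.~(\ref{eq:Z}) gives
\begin{equation}
\frac T{T_n}\ge\frac{2\chi^2(1-e)^2}{3\pi K}\,Z .
\label{eq:Tn}
\end{equation}
A closure with $T_n=T$ is therefore confined to
$Z\le3\pi K/[2\chi^2(1-e)^2]$. With a free-volume pressure and bounded $K$, it
must fail once $\varphi_J-\varphi$ is small compared with $(1-e)^2$, however
weak the inelasticity. Likewise, the factor $\sqrt{T/T_n}$, which plays the
role of the correlation length of Ref.~\cite{JB}, must grow at least as
$\sqrt Z$.

The reduction of the impact temperature was observed in Ref.~\cite{MN}.
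Reference~\cite{VOT} found numerically that inelastic grains always become
strongly inelastic close enough to jamming. Equation~(\ref{eq:Tn}) is an
exact constraint behind both observations.

\subsection{Relation to Previous Works}

The law $T\propto\gd\sqrt\Pi$ was found, and interpreted through the inertial
time, in Refs.~\cite{MiDi,daCruz}. The closest theoretical work is that of
DeGiuli, D\"uring, Lerner and Wyart \cite{DDLW}. They obtained relative
velocities proportional to $\gd I^{-1/2}$ from the rotation of loaded
contacts, using a finite-size scaling argument and an estimate of collisional
dissipation. The mechanism here is the same. What is new is the sum rule
(\ref{eq:sum}) with the sign of $G$, and the resulting
Eqs.~(\ref{eq:eos}), (\ref{eq:main}), (\ref{eq:mainH}) and (\ref{eq:msd}).
These have explicit constants and need no hypothesis on isostaticity or on
the collision law of hard spheres.

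Several ingredients are classical. Equation~(\ref{eq:virial}) is a variant of
the virial theorem. The relation between force, gap and temperature in
equilibrium is due to Refs.~\cite{SW,BW}, and the destabilizing effect of
compressed contacts is discussed in Refs.~\cite{Alexander,WSNW}. The
geometric inequality behind Eq.~(\ref{eq:Glow}) expresses the weak convexity
of non-overlap constraints, which is familiar in contact dynamics \cite{MV}.

\subsection{Scaling of the Shear Stress}

Because no hard-core limit was taken, the results extend beyond the Bagnold
regime, to which Refs.~\cite{SH13,SH15} are restricted. Suppose that at fixed
density $\eta\gd\sim\gd^{\,y_\gamma}$ with $y_\gamma<2$, and
$T\sim\gd^{\,x_\gamma}$, as $\gd\to0$. Along a regular family
$I\sim\gd^{\,1-y_\gamma/2}$, and Eq.~(\ref{eq:liminf}) gives
\begin{equation}
x_\gamma\le1+y_\gamma/2 .
\label{eq:exp2}
\end{equation}
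At $\varphi_J$, the simulation of Ref.~\cite{Hatano} gives
$y_\gamma\simeq0.63$ and $x_\gamma\simeq1.3$, which again is equality within
errors. Above $\varphi_J$, a yield stress means $y_\gamma=0$ and forces
$x_\gamma\le1$. The same simulation finds $T\propto\gd$ there.

In this last case there is a matching upper bound if the contact network is
rigid. For linear springs the energy balance is
$\eta\gd^2=(\zeta/V)\langle\sum\dot r_\alpha^2\rangle$, where the sum runs
over contacts, and $\dot r_\alpha$ differs from
$\hat{\bm r}_\alpha\cdot(\bm u_i-\bm u_j)$ by at most $\gd d/2$. Assume that
$\langle\sum[\hat{\bm r}_\alpha\cdot(\bm u_i-\bm u_j)]^2\rangle
\ge cN\av{|\bm u|^2}$ with $c>0$ independent of $\gd$. The triangle
inequality gives
\[
\sqrt{3c\,nT/m}\le\sqrt{\eta\gd^2/\zeta}+\tfrac12\gd d\sqrt{n_c},
\]
where $n_c$ is the density of contacts. With a finite yield stress and
bounded $n_c$, this means $T=O(\gd)$. If $\Pi$ and $H$ also stay bounded,
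Eq.~(\ref{eq:mainH}) shows that $T$ is exactly of order $\gd$. In such states
the power of $I$ in our bound is attained.

\subsection{Limitations}

We have not computed $\mu$, $Z$ or $\varphi_J$, so the relations above do not
by themselves give the curve $\eta(\varphi)$. Some input of this kind cannot
be avoided. Consider hexagonal layers normal to $y$, with rows along $x$,
neighbouring layers being offset by $\sqrt3d/4$ along $z$. In a commensurate
box they slide without touching if their spacing exceeds $\sqrt{13}\,d/4$.
These are steady states with $\eta=T=0$, and they exist up to
$\varphi=4\pi/(3\sqrt{39})\simeq0.67$. No positive lower bound in terms of
$\varphi$ alone can thus hold for all steady states near
$\varphi_J\simeq0.64$.

The boundedness of $K$, or alternatively the regularity of a family, is a
hypothesis about the flow. It can be tested in simulations, but we have not
proved it. Nor have we proved a general upper bound on $T$, which would
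require an upper bound on $h$. For nearly elastic grains at $\varphi\le0.60$
we expect $h$ to dominate Eq.~(\ref{eq:eos}), so that the inequality is far
from tight there. Finally, tangential friction would add a term of unknown
sign to the sum rule, and it is not covered.

\section{Conclusion}

We have derived an exact sum rule for the viscosity of sheared frictionless
spheres, and from it an equation of state whose error vanishes toward
jamming. They require no factorization, no shift of the density and no choice
of initial distribution, and they apply on both sides of $\varphi_J$. For
flows with a positive stress ratio and a bounded correlation factor, they
prove that the temperature diverges at least as the square root of the
viscosity. This settles, under those conditions, the trend of the temperature
that MCT could not reproduce, and it rules out the Maxwellian energy balance
near jamming. The remaining task for a microscopic theory is to compute the
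stress ratio, the pressure and the gap $h$ consistently with these relations.

\begin{thebibliography}{99}
\bibitem{GD} V. Garz\'o and J. W. Dufty, Phys. Rev. E {\bf 59}, 5895 (1999).
\bibitem{MN} N. Mitarai and H. Nakanishi, Phys. Rev. E {\bf 75}, 031305
(2007).
\bibitem{JB} J. T. Jenkins and D. Berzi, Granular Matter {\bf 12}, 151 (2010).
\bibitem{SH13} K. Suzuki and H. Hayakawa, {\it Rheology of Dense Sheared
Granular Liquids}, arXiv:1310.3042.
\bibitem{SH15} K. Suzuki and H. Hayakawa, Phys. Rev. Lett. {\bf 115}, 098001
(2015); arXiv:1506.02368.
\bibitem{Kranz} W. T. Kranz, F. Frahsa, A. Zippelius, M. Fuchs, and M. Sperl,
Phys. Rev. Lett. {\bf 121}, 148002 (2018); arXiv:1710.04452.
\bibitem{Coquand} O. Coquand, M. Sperl, and W. T. Kranz, Phys. Rev. E
{\bf 102}, 032602 (2020); arXiv:2006.04151.
\bibitem{MiDi} GDR MiDi, Eur. Phys. J. E {\bf 14}, 341 (2004).
\bibitem{daCruz} F. da Cruz, S. Emam, M. Prochnow, J.-N. Roux, and F. Chevoir,
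Phys. Rev. E {\bf 72}, 021309 (2005).
\bibitem{PR} P.-E. Peyneau and J.-N. Roux, Phys. Rev. E {\bf 78}, 011307
(2008); arXiv:0802.1502.
\bibitem{DDLW} E. DeGiuli, G. D\"uring, E. Lerner, and M. Wyart, Phys. Rev. E
{\bf 91}, 062206 (2015); arXiv:1410.3535.
\bibitem{EM} D. J. Evans and G. P. Morriss, {\it Statistical Mechanics of
Nonequilibrium Liquids}, 2nd ed. (Cambridge University Press, 2008).
\bibitem{OH} M. Otsuki and H. Hayakawa, Prog. Theor. Phys. {\bf 121}, 647
(2009).
\bibitem{Hatano} T. Hatano, J. Phys. Soc. Jpn. {\bf 77}, 123002 (2008);
arXiv:0803.2296.
\bibitem{VOT} D. V{\aa}gberg, P. Olsson, and S. Teitel, {\it Effect of
Collisional Elasticity on the Bagnold Rheology of Sheared Frictionless Two
Dimensional Disks}, arXiv:1609.08952.
\bibitem{SW} Z. W. Salsburg and W. W. Wood, J. Chem. Phys. {\bf 37}, 798
(1962).
\bibitem{BW} C. Brito and M. Wyart, Europhys. Lett. {\bf 76}, 149 (2006).
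\bibitem{Alexander} S. Alexander, Phys. Rep. {\bf 296}, 65 (1998).
\bibitem{WSNW} M. Wyart, L. E. Silbert, S. R. Nagel, and T. A. Witten,
Phys. Rev. E {\bf 72}, 051306 (2005).
\bibitem{MV} B. Maury and J. Venel, ESAIM Math. Model. Numer. Anal. {\bf 45},
145 (2011).
\end{thebibliography}

\end{document}
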